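# Temporal Logics over Phase-Bounded Multi-Stack Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Model checking of multi-stack systems is decidable if executions are limited to a given number of phases, in each of which only one stack is popped. For temporal logics whose modalities lie on level $n$ of the monadic quantifier alternation hierarchy, Bollig, Kuske, and Mennicke placed the worst-case complexity between $n$-EXPSPACE and $(n+2)$-EXPTIME.

This gap is closed for every $n\ge 0$, and the answer depends on the number of stacks. The hardest logics on level $n$ have $(n+1)$-EXPTIME-complete satisfiability and model checking problems for two stacks, and $(n+2)$-EXPTIME-complete ones for three or more.

The upper bound for two stacks comes from a bound on the tree-width of executions that is linear, rather than exponential, in the number of phases. It also shows that phase-bounded non-emptiness of two-stack automata is EXPTIME-complete.

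## 1 Introduction

Automata with several stacks model concurrent programs with recursive procedures. Two stacks already simulate a Turing machine, so verification is usually restricted to a class of executions, such as those with few context switches [16]. A more generous restriction is due to La Torre, Madhusudan, and Parlato [12]. They cut an execution into at most $\tau$ *phases*, each of which may push onto all stacks but pop from only one. Non-emptiness is then 2-EXPTIME-complete [12, 13]. The upper bound is explained by the tree-width of such executions, which is at most exponential in $\tau$ [14, 6].

Several temporal logics have been proposed for this setting, see for instance [2, 3]. They can be treated together by allowing any finite set of modalities definable in monadic second-order logic (MSO) [8]. For fixed $\tau$, every such logic is decidable in exponential time [3]. In applications, however, $\tau$ is raised until an error is found, so it should be part of the input.

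Bollig, Kuske, and Mennicke [4] studied this uniform problem, following work of Gastin and Kuske on Mazurkiewicz traces [9]. If the modalities are defined with $n$ alternating blocks of set quantifiers, they obtain an $(n+2)$-EXPTIME upper bound. They also give such a logic that is $n$-EXPSPACE-hard. We know of no later improvement of either bound.

We determine the exact complexity. It is $(n+1)$-EXPTIME for two stacks and $(n+2)$-EXPTIME for three or more, on finite as well as infinite executions. Thus the upper bound of [4] is optimal from three stacks on, and can be lowered by one exponential for two. The latter is true even for plain non-emptiness.

Two observations lead to this result. First, the contents of two stacks form a single tape, on which the entries that stem from any one position stay contiguous. This makes the tree-width linear in $\tau$. Secondly, a tiling problem can be reduced to satisfiability so that soundness does not depend on the columns being numbered correctly. The formula then need not describe the executions that make long numbers comparable. For $n\ge1$, the same formula serves for any number of stacks. Only the number of copies of its data that an execution can make in $\tau$ phases differs.

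The other tools are known. Hanf's theorem and labellings by subformulas are used as in [9, 4]. Nested addresses go back to Stockmeyer [17], and their connection with monadic alternation is used in [15, 9]. Vertical tiling constraints are checked by naming a tile and comparing addresses, as in Weber's lower bound for one-variable hybrid logic [19].

Section 2 fixes the definitions, and Section 3 bounds the tree-width. Section 4 contains the lower bounds and the main theorem. The automata construction for the upper bounds follows in Section 5. Some remaining questions are listed in Section 6.

## 2 Preliminaries

Let $\exp_0(m)=m$ and $\exp_{d+1}(m)=2^{\exp_d(m)}$. The class $d$-EXPTIME is deterministic time $\exp_d(\mathrm{poly})$. Hardness refers to polynomial-time reductions.

### 2.1 Nested Words

Executions are represented by words with one nesting relation per stack [1, 4]. A *$\sigma$-nested word* over a finite alphabet $\Gamma$ is a structure $\nu=(P,\lambda,\curvearrowright_1,\dots,\curvearrowright_\sigma)$. Here $P$ is $\{1,\dots,m\}$ for some $m\ge1$ or $\{1,2,\dots\}$, and $\lambda:P\to\Gamma$. We require:

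- $c\curvearrowright_s r$ implies $c<r$;
- every position lies on at most one nesting edge;
- edges of one stack do not *cross*: there are no $c<c'<r<r'$ with $c\curvearrowright_s r$ and $c'\curvearrowright_s r'$.

If $c\curvearrowright_s r$, then $c$ is an *$s$-call* and $r$ is its *$s$-return*. All other positions are *internal*. We write $i\lessdot i+1$ for the successor relation. The *graph* of $\nu$ has the successor and nesting edges, so its degree is at most 3.

A *phase* is an interval of positions whose returns all belong to one stack. A *$\tau$-phase word* is a nested word that can be partitioned into at most $\tau$ phases.

A *$\sigma$-stack automaton* $\mathcal A$ has finitely many states, an initial state $q_0$, final states, and a transition relation. A run assigns a state $q_i$ to every position $i$. The transition relation constrains $q_{i-1}$, $q_i$, $\lambda(i)$, the kind of $i$ (internal, $s$-call, or $s$-return), and, if $i$ is a return with call $c$, also $q_c$. Stack symbols are represented by storing them in $q_c$. A run is accepting if the last position, or infinitely many positions, carry a final state.

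### 2.2 MSO-Definable Temporal Logics

MSO formulas are built from the atoms
$$\lambda(x)=a,\qquad x\lessdot y,\qquad x\curvearrowright_s y,\qquad x=y,\qquad x\in X.$$
The order $<$ is definable but not atomic.

The classes $\mathrm M\Sigma_0=\mathrm M\Pi_0$ consist of the first-order formulas, possibly with free set variables. The class $\mathrm M\Sigma_{n+1}$ consists of the formulas $\exists\bar X\,\varphi$ with $\varphi\in\mathrm M\Pi_n$, and $\mathrm M\Pi_{n+1}$ consists of their negations. A formula is in $\mathrm M\Delta_n$ if, over nested words, it is equivalent both to an $\mathrm M\Sigma_n$ formula and to an $\mathrm M\Pi_n$ formula.

We use the usual closure properties, up to equivalence. The class $\mathrm M\Delta_n$ is closed under Boolean operations, and $\mathrm M\Pi_n\subseteq\mathrm M\Delta_{n+1}$. For $n\ge1$, the class $\mathrm M\Pi_n$ is closed under conjunction and universal first-order quantification.

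**Definition 2.1.** A *temporal logic* TL is a finite set of modalities $M$, each defined by an MSO formula $\varphi_M(x,X_1,\dots,X_m)$ with $m\ge0$. It is *$\mathrm M\Sigma_n$-definable* if all $\varphi_M$ are in $\mathrm M\Sigma_n$. Its formulas are the terms over the modalities. In a nested word $\nu$ they denote the sets
$$M(F_1,\dots,F_m)^\nu=\{p\mid \nu\models\varphi_M(p,F_1^\nu,\dots,F_m^\nu)\}.$$
The word $\nu$ *satisfies* $F$ if $1\in F^\nu$.

Letter tests, Boolean connectives, and "next" are first-order modalities. "Until" is $\mathrm M\Sigma_1$-definable.

For fixed $\sigma$, $\Gamma$, and TL, we consider two problems. The bound $\tau$ is written in unary unless stated otherwise.

- *Satisfiability:* given $F$ and $\tau$, does some $\tau$-phase word satisfy $F$?
- *Model checking:* given $\mathcal A$, $F$, and $\tau$, do all $\tau$-phase words accepted by $\mathcal A$ satisfy $F$?

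The *$\rho$-sphere* of an element is the substructure induced by the elements at distance at most $\rho$, with its centre distinguished. Free set variables count as unary predicates.

**Proposition 2.2 (Hanf [11, 7]).** *On finite and infinite structures of degree at most 3, every first-order formula $\varphi(x,\bar X)$ is equivalent to a Boolean combination of statements "the $\rho$-sphere of $x$ is isomorphic to $S$" and "at least $t$ elements have a $\rho$-sphere isomorphic to $S$".*

This follows from the more common version for sentences by marking $x$. The mark affects only the spheres near $x$, and these are determined by a sphere around $x$ of twice the radius.

### 2.3 Tree Automata

We use *two-way alternating parity tree automata* (2APTs) on the labelled full binary tree. Such an automaton branches existentially and universally. It can stay at a node or move to its parent or a child, and it can tell whether the node is the root, a left child, or a right child. It starts at the root unless another node is specified. Dualizing a 2APT complements it without adding states.

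**Proposition 2.3 (Vardi [18]).** *A 2APT with $m$ states over an alphabet $\Sigma$ can be converted into an equivalent nondeterministic parity tree automaton with $2^{\mathrm{poly}(m)}$ states and $\mathrm{poly}(m)$ priorities. The conversion and the non-emptiness test take time $\mathrm{poly}(|\Sigma|)\cdot2^{\mathrm{poly}(m)}$.*

## 3 Tree-Width

As in [12], we arrange the positions of a nested word $\nu$ in a tree $T(\nu)$ with root 1. The parent of a return is its call, and the parent of any other position $i>1$ is $i-1$. Every node has at most two children. Let $U_v$ be the set of descendants of $v$, including $v$. Its least element is $v$.

Fix a partition of $\nu$ into at most $\tau$ phases. A *segment* of $v$ is a maximal non-empty interval contained in $U_v$ and in one phase. An exponential bound as in part (b) below underlies [12, 14]. Part (a) is the improvement for two stacks.

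**Theorem 3.1.** *In a $\tau$-phase $\sigma$-nested word, every position has*

*(a) at most $\tau$ segments if $\sigma=2$, and*

*(b) fewer than $2^\tau$ segments for any $\sigma$.*

*Proof.* (a) A call $c$ with return $r$ is *pending* at time $i$ if $c\le i<r$. The *tape* at time $i$ lists the pending 1-calls in increasing order, then the *head* $i$, and then the pending 2-calls in decreasing order. If $i$ is a call, it is listed twice. From time $i$ to time $i+1$, the tape changes as follows.

- If $i+1$ is internal, it replaces the head.
- If $i+1$ is a call, two adjacent entries $i+1$ replace the head.
- If $i+1$ is a 1-return, its call is the left neighbour of the head, because edges do not cross. These two entries are replaced by $i+1$. A 2-return acts symmetrically on the right.

Colour the entries in $U_v$ black and all others white. At time $v$, only the one or two entries $v$ are black. Afterwards, each new entry has the colour of its parent. The sequence of colours therefore changes only by doubling or deleting a member, and the black entries stay contiguous.

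Consider a phase whose returns are 1-returns, the other case being symmetric. Suppose that $i$ and $i+1$ lie in this phase, with $i\in U_v$ and $i+1\notin U_v$. Then $i+1$ is a return, and at time $i$ the black head has a white left neighbour. By contiguity, at time $i+1$ the head and all entries to its left are white. This persists until the phase ends, since every new entry takes the colour of the head or of its left neighbour. Hence $U_v$ meets the phase in an interval.

(b) Consider a phase with returns on stack $s$. Every segment in it except the first starts at a position $i\neq v$ with $i-1\notin U_v$. So $i$ is an $s$-return whose call $c$ lies in $U_v$.

The call $c$ belongs to an earlier phase. Otherwise, every return in $(c,i)$ would be an $s$-return with its call in $(c,i)$. Induction on positions would then give $[c,i]\subseteq U_v$.

Now let $i<i'$ be two such starting points, and suppose that their calls $c,c'$ lie in the same earlier segment. Since edges do not cross, we have $c'<c$, and every return in $(i,i')$ has its call in $(c',c)\subseteq U_v$ or in $(i,i')$. Induction gives $[i,i']\subseteq U_v$, contradicting $i'-1\notin U_v$.

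Thus the number $k_p$ of segments in phase $p$ satisfies $k_p\le1+\sum_{q<p}k_q$. The total is at most $2^\tau-1$. ∎

We need tree decompositions whose bags contain whole spheres. Let $N_\rho(v)$ be the set of positions at distance at most $\rho$ from $v$ in the graph of $\nu$.

**Lemma 3.2.** *Let $\rho\ge1$, and suppose that every position of $\nu$ has at most $k$ segments. Then there are sets $\beta(v)\supseteq N_\rho(v)$ of size at most $(4k+1)3^{\rho+1}$ such that, for every $y$, the set $\{v\mid y\in\beta(v)\}$ is connected in $T(\nu)$.*

*Proof.* Put $y$ into $\beta(v)$ if $v$ lies in the smallest connected subset of $T(\nu)$ containing $N_\rho(y)$. Only the size bound needs an argument.

If $y\in\beta(v)$, then either $v\in N_\rho(y)$, or $N_\rho(y)$ meets both $U_u$ and its complement for some child $u$ of $v$. In the second case, $N_\rho(y)$ contains an edge leaving $U_u$, since it is connected in the graph of $\nu$.

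The end of this edge inside $U_u$ is an endpoint of a segment of $u$. This is clear for a successor edge. A nesting edge is an edge of $T(\nu)$, so it can leave $U_u$ only at $u$. Hence $y$ is within distance $\rho$ of one of at most $4k+1$ positions. ∎

Taking $\rho=1$ gives the following.

**Corollary 3.3.** *Every $\tau$-phase 2-nested word has tree-width $O(\tau)$.*

## 4 Complexity of Satisfiability and Model Checking

The lower bounds are by reduction from corridor tilings whose left border operates a stack.

A *tiling system* consists of a finite set $\Theta$ of tiles and relations $H,V\subseteq\Theta^2$. There are disjoint sets of *left* and *right* tiles, and some right tiles are *final*. No pair in $H$ begins with a right tile or ends with a left tile. Every left tile has an *operation*, which is $\mathrm{push}\,\gamma$, $\mathrm{pop}\,\gamma$, or $\mathrm{skip}$.

A *solution of width $N$* is a finite array of tiles with $N$ columns such that:

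- every row begins with a left tile and ends with a right tile;
- horizontal neighbours are in $H$ and vertical neighbours are in $V$;
- the last tile of the last row is the only final tile;
- the operations in the first column are well bracketed, where $\mathrm{pop}\,\gamma$ closes $\mathrm{push}\,\gamma$ and skips are ignored.

**Lemma 4.1.** *For every $d\ge0$, there are a tiling system, a $(d+1)$-EXPTIME-hard language $L$, a polynomial $p\geq 2$, and a polynomial-time map $w\mapsto u_w$ to words without right tiles, such that:*

*(a) if the first row of some solution begins with $u_w$, then $w\in L$;*

*(b) if $w\in L$, then such a solution exists for every width $N\ge\exp_d(p(|w|))$.*

*Proof.* By Cook's theorem [5], for $S(m)\ge\log m$, every language decidable in time $2^{O(S)}$ is accepted by a Turing machine with space $S$ and an additional unbounded pushdown store. Apply this to a $(d+1)$-EXPTIME-complete language $L$, with $S=\exp_d(\mathrm{poly})$. We may assume that the machine has one tape, initially holding $w$, and that it empties its pushdown before accepting.

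A row describes one step. Its left tile announces the pushdown operation. Each inner tile gives the old and the new content of a cell, including state and head. The relation $V$ says that the new contents in one row are the old contents in the next.

Tiles also hold the state of a finite automaton, which $H$ runs along the row. It checks that the row is a legal step in which the head stays inside the row. It selects a final right tile exactly if the step reaches an accepting configuration.

The first row is an idle step made of separate tiles. The word $u_w$ consists of its left tile and the tiles for the cells holding $w$ and the first blank. In the rest of this row, $H$ forces blanks. ∎

Suppose that some letters of an alphabet carry a tile. The *tile sequence* of a nested word lists the tiles carried by its positions. It *spells* a solution if it is the concatenation of the rows of that solution.

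**Proposition 4.2.** *Let $n\ge0$ and $\sigma\ge2$. Put $d=n$ if $\sigma=2$, and $d=n+1$ otherwise. For every tiling system, there is an $\mathrm M\Pi_n$ sentence $\Phi$ over a suitable alphabet such that:*

*(a) the tile sequence of every model of $\Phi$ spells a solution;*

*(b) for every $\ell\ge2$, there is an $N\ge\exp_d(\ell)$ such that every solution of width $N$ is spelled by a finite $(3\ell+2)$-phase model of $\Phi$.*

*Proof.* We first treat $n\ge1$. The letters are the tiles, bits $0_j,1_j$ for $0\le j<n$, delimiters $\#_j$ for $1\le j\le n$, and a letter $\bullet$.

*Auxiliary formulas.* Suppose that sets $\bar Z$ are specified by first-order rules that determine the membership of a position from that of earlier positions, and from its membership in sets listed earlier. On every nested word, such rules have exactly one solution, and a first-order formula $\delta$ says that $\bar Z$ is this solution. For first-order $\psi$, the formulas $\exists\bar Z(\delta\wedge\psi)$ and $\forall\bar Z(\delta\to\psi)$ are then equivalent. So first-order statements about such sets are in $\mathrm M\Delta_1$.

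For a set $B$ of letters, let $x<_By$ say that $x<y$ and no position strictly between them has a letter in $B$. This is in $\mathrm M\Delta_1$, by the rule that $z\in Z$ iff $z-1=x$, or $z-1\in Z$ and $\lambda(z-1)\notin B$.

For a position $x$, define sets $D_x$ and $R_x$ as follows.

- $z\in D_x$ iff $z=x$, or $\lambda(z)=\bullet$ and $z-1\in D_x$, or $z$ is a return whose call is in $D_x$ and has the letter $\bullet$.
- $z\in R_x$ iff $z\in D_x$ and $\lambda(z)=1_0$, or $z-1\in R_x$ and $\lambda(z-1)\ne\#_1$.

For $1\le j<n$, let
$$
\begin{aligned}
E_1(x,y)={}&\forall z\,\big(\lambda(z)=\#_1\to(z\in R_x\leftrightarrow z\in R_y)\big),\\
E_{j+1}(x,y)={}&\forall x'\,\forall y'\,\big(x<_{\{\#_{j+1}\}}x'\ \wedge\ y<_{\{\#_{j+1}\}}y'\ \wedge\ \lambda(x'),\lambda(y')\in\{0_j,1_j\}\\
&\qquad\qquad\wedge\ E_j(x',y')\ \to\ \lambda(x')=\lambda(y')\big).
\end{aligned}
$$
We have $E_1\in\mathrm M\Delta_1$. If $E_j\in\mathrm M\Delta_j$, then $E_{j+1}\in\mathrm M\Pi_j\subseteq\mathrm M\Delta_{j+1}$. Hence $E_n\in\mathrm M\Delta_n$.

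*The sentence.* Let $\Phi$ be the conjunction of the following statements.

1. Position 1 carries a left tile, some position carries a final tile, and no tile occurs after a final tile.
2. Any two consecutive tiles are in $H$, or are a right tile followed by a left tile.
3. Every position whose tile has operation $\mathrm{push}\,\gamma$ is a 1-call whose return carries a tile with operation $\mathrm{pop}\,\gamma$, and vice versa.
4. $E_n(x,y)$ holds for all positions $x,y$ with left tiles.
5. If $x,y$ carry tiles and $E_n(x,y)$ holds, then either both tiles are right, or neither is and $E_n$ holds for the next tile positions after $x$ and after $y$.
6. If $x,y$ carry tiles, $y$ lies in the row after that of $x$, and $E_n(x,y)$ holds, then $(\lambda(x),\lambda(y))\in V$.

Consecutive tile positions are described by $<_\Theta$. For (6), let $B$ be the set of right tiles. The condition on rows says that some $z$ with $\lambda(z)\in B$ satisfies $z<_By$ and either $x=z$, or $\lambda(x)\notin B$ and $x<_Bz$. Since this is a premise, $z$ is quantified universally. Thus every statement is a universally quantified Boolean combination of $\mathrm M\Delta_n$ formulas, and $\Phi\in\mathrm M\Pi_n$.

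*Part (a).* By (1) and (2), the tile sequence is finite and ends with its only final tile. It splits into rows that begin with a left tile, end with a right tile, and respect $H$.

Take any two rows. By (4), (5), and induction on $i$, their $i$-th tile positions are related by $E_n$, and the rows end simultaneously. So the rows form an array, and (6) gives $V$. By (3), the operations are well bracketed, since $\curvearrowright_1$ has no crossing. Note that this argument does not use what $E_n$ means.

*Part (b).* We choose a number $h$ below, depending only on $\ell$ and $\sigma$. Let $N_j=\exp_j(h)$ and $N=N_n$. For $0\le i<N_j$, the *level-$j$ address* $a_j(i)$ with *value* $i$ is given by
$$a_1(i)=\bullet,\qquad a_{j+1}(i)=b^0_j\,a_j(0)\;b^1_j\,a_j(1)\cdots b_j^{N_j-1}\,a_j(N_j-1)\;\#_{j+1},$$
where $b^0,\dots,b^{N_j-1}$ are the binary digits of $i$. Each occurrence of a level-1 address has a value, although its single letter does not show it. The position just before an address is its *owner*.

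The model begins with a *base*. The base lists the tiles of the solution row by row, and each tile in column $i\in\{0,\dots,N-1\}$ is followed by $a_n(i)$. Matching push and pop tiles are joined by $\curvearrowright_1$. Every $\bullet$ is a 2-call. So the base is one phase. It leaves stack 1 empty and some number $m$ of entries on stack 2, which we call a *layer*.

The rest of the model consists of $h$ *sweeps*. A sweep pops the top layer from one stack and copies it to zero, one, or two other stacks. It consists of $m$ groups followed by an internal position with the letter $\#_1$. A group is a return followed by one call with the letter $\bullet$ for each target stack.

The sweeps are scheduled as follows.

- For $\sigma=2$, there are $h=\ell$ sweeps. Each moves the layer to the other stack, except the last, which only pops. This takes $\ell+1$ phases in total.
- For $\sigma\ge3$, there are $\ell$ rounds of three phases. A round pops all layers from stack 2 and copies each to stacks 1 and 3. It then moves all layers from stack 1, and then all layers from stack 3, back to stack 2. So each round doubles the number of layers. A last phase pops the remaining $2^\ell$ layers. This takes $3\ell+2$ phases and $h\ge2^\ell$ sweeps.

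In both cases $N=\exp_n(h)\ge\exp_d(\ell)$.

By copying, every level-1 address of the base gives rise to exactly one group in each sweep. We label the return of this group in the $g$-th sweep with $0_0$ or $1_0$, according to the $g$-th binary digit of the value of the address.

Let $x$ own a level-1 address. Then $D_x$ consists of $x$, $x+1$, and these $h$ groups. The $g$-th position with the letter $\#_1$ therefore lies in $R_x$ iff the $g$-th digit is 1. So, on owners of level-1 addresses, $E_1$ is equality of values.

If $x$ owns a level-$(j+1)$ address, the positions $x'$ considered in $E_{j+1}$ are exactly the owners of the level-$j$ addresses inside it. By induction, $E_j$ is equality of values on owners of level-$j$ addresses. In particular, two tile positions are related by $E_n$ iff they belong to the same column. Statements (1)–(6) follow.

*The case $n=0$.* We describe a fixed $\sigma$-stack automaton $\mathcal B$. It can test stacks for emptiness by marking their bottom entries.

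In its first phase, $\mathcal B$ reads a tile sequence. Each tile is followed by a position that pushes it onto stack 2, and separators are pushed between rows. Using stack 1 for the operations, $\mathcal B$ checks all conditions on a solution except that the rows have equal length and respect $V$. These two are checked as follows.

For $\sigma=2$, each further phase moves the array to the other stack and drops from every row the first tile met. The automaton checks $V$ between the tiles dropped from consecutive rows, and rejects if it meets an empty row. In the last phase it pushes nothing and checks in addition that every row has exactly one tile. Width $N=\ell$ needs $\ell+1$ phases.

For $\sigma\ge3$, we use a halving argument in the manner of [13]. Stack 2 holds a list of arrays, delimited by separators. A round pops stack 2, sends the tiles of each row alternately to stacks 1 and 3, and sends separators to both. It rejects rows of odd length. It then moves both stacks back to stack 2. Thus every array is replaced by its odd and its even columns. A last phase checks that every row is a single tile and that $V$ holds within each array. By induction on $\ell$, this succeeds after $\ell$ rounds iff all original rows have length $N=2^\ell$ and respect $V$. It takes $3\ell+2$ phases.

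After its checks, $\mathcal B$ enters a final state in which it reads only internal positions without tiles. Let the letters also record the state of $\mathcal B$. Then a first-order sentence $\Phi$ says that the recorded states form a run reaching the final state. ∎

These are the ingredients for the hardness part of our main theorem.

**Theorem 4.3.** *Let $n\ge0$, $\sigma\ge2$, and $|\Gamma|\ge2$. Put $e=n+1$ if $\sigma=2$, and $e=n+2$ if $\sigma\ge3$.*

*(a) For every $\mathrm M\Sigma_n$-definable temporal logic, satisfiability and model checking are in $e$-EXPTIME.*

*(b) For some $\mathrm M\Sigma_n$-definable temporal logic, both problems are $e$-EXPTIME-complete. Model checking is hard even for a fixed formula.*

*If $\tau$ is written in binary, both statements hold with $e+1$ in place of $e$.*

*Proof.* The upper bounds follow from Theorem 5.1 below.

For hardness, apply Lemma 4.1 with $d=e-1$, and take $\Phi$ from Proposition 4.2. Let TL contain tests for tiles, negation, conjunction, a nullary modality defined by $\neg\Phi\in\mathrm M\Sigma_n$, and a modality "at the next tile position". For $n\ge1$, the last one is defined using $<_\Theta$. For $n=0$, "two positions ahead" suffices, because the tiles of the first row occupy positions $1,3,5,\dots$.

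Given $w$, let $F_w$ say that $\Phi$ holds and that the tile sequence begins with $u_w$. This formula has size $O(|u_w|)$. Put $\tau=3p(|w|)+2$. If $F_w$ has any model, then $w\in L$ by parts (a) of Lemma 4.1 and Proposition 4.2. If $w\in L$, then $F_w$ has a $\tau$-phase model by parts (b).

For model checking, let $\mathcal A_w$ accept the words whose tile sequence begins with $u_w$. Then $w\notin L$ iff all $\tau$-phase words accepted by $\mathcal A_w$ satisfy the fixed formula $\neg\Phi$. This suffices, as $e$-EXPTIME is closed under complement.

For binary $\tau$, apply Lemma 4.1 with $e$ in place of $e-1$, and take $\ell=2^{p(|w|)}$ and $\tau=3\ell+2$.

It remains to reduce the alphabet to two letters. Replace a position with the $j$-th letter by a block $01^j$, and attach its nesting edge to the $0$. This does not change the number of phases. Being such an encoding is a first-order property, which we add to $\Phi$. The original letters and successor relation are first-order definable on the $0$-positions. Relativizing first-order quantifiers to these positions therefore translates all modalities without changing their level. The automaton $\mathcal A_w$ is adapted in the same way. ∎

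**Remark 4.4.** The theorem also holds if only finite or only infinite words are admitted. Finiteness is a first-order property, which handles the upper bounds. For the lower bounds, the finite models above can be padded with infinitely many internal positions without tiles.

**Corollary 4.5.** *Given a two-stack automaton and $\tau$ in unary, it is EXPTIME-complete to decide whether the automaton accepts a $\tau$-phase word.*

*Proof.* Membership is Theorem 4.3(a) with $n=0$ and the formula "false". For hardness, take the product of $\mathcal A_w$ with the automaton $\mathcal B$ from Proposition 4.2. ∎

## 5 Tree Automata for Phase-Bounded Words

This section proves the upper bounds. For $\sigma\ge3$, it recovers the $(n+2)$-EXPTIME bound of [4].

**Theorem 5.1.** *Fix $\sigma\ge2$, $\Gamma$, and an $\mathrm M\Sigma_n$-definable temporal logic. Let $k=\tau$ if $\sigma=2$, and $k=2^\tau$ otherwise. Satisfiability and model checking are decidable in time*
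$$2^{\mathrm{poly}(|\mathcal A|+|F|)\,\cdot\,\exp_n(\mathrm{poly}(k))}.$$

We encode nested words by trees. Let $\rho\ge1$ bound the radii that Proposition 2.2 yields for the first-order kernels of the modalities. Put $K=2(4k+1)3^{\rho+1}$, so that $K=O(k)$.

A *bag* is a structure with letters, successor edges, and nesting edges on a subset of the *names* $\{1,\dots,K\}$. In addition, at most one name is *marked*, and every name has a set of *ports*. A port is a type of edge, namely incoming or outgoing $\lessdot$ or $\curvearrowright_s$.

Consider a binary tree labelled with bags. An *element* is a name together with a maximal connected set of nodes whose bags contain that name. The elements, with the letters and edges recorded in the bags, form a structure $G$. The tree is a *code* if the following conditions hold.

- **(C1)** Adjacent bags agree on the letters, ports, and edges of their shared names.
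- **(C2)** Every element is marked at exactly one node, called its *home*.
- **(C3)** If a bag records an edge, then both ends occur at the home of either end.
- **(C4)** In its home bag, an element $x$ has no loop, at most one edge of each type, and at most one nesting edge. Its ports are the types of these edges. Moreover, every name at distance less than $\rho$ from $x$ in this bag has an edge in this bag for each of its ports.

By (C1), every bag of a code is an induced substructure of $G$. By (C3) and (C4), $G$ has degree at most 3, the ports are correct, and the home bag of $x$ contains the $\rho$-sphere of $x$.

Every $\tau$-phase word $\nu$ has a code. Embed $T(\nu)$ into the binary tree and give the unused nodes empty bags. Let node $v$ be the home of position $v$, with the bag induced by the set $\beta(v)$ from Theorem 3.1 and Lemma 3.2. Assign names top-down. Positions shared with the parent bag keep their names, and the others receive names not used in the parent bag.

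A 2APT can keep track of an element by storing its name. It can then walk to the home of the element, read the label there, and follow an edge of $G$. Such searches get an odd priority, so that they must terminate.

**Lemma 5.2.** *There is a 2APT with $\mathrm{poly}(K)$ states, reading bags annotated with $O(K^2)$ further bits, that has the following property. A tree of bags is accepted for some annotation iff it is a code of a $\tau$-phase word.*

*Proof.* The automaton visits all nodes. It checks (C1) by sending each atomic fact to the neighbours, and it reads (C4) off the label. For (C2), it searches for a home of each element, and from each home it explores the other nodes of that element to exclude a second one. For (C3), it walks to the two homes through nodes containing both names.

Next, it checks that exactly one element has no predecessor and that every element reaches it by following $\lessdot$ backwards. Then $\lessdot$ makes $G$ a finite or infinite word. A walk along this word counts phases greedily up to $\tau\le K$.

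It remains to check that nesting edges point forward and do not cross. We express both conditions by forbidding closed walks. A backward edge yields a closed walk consisting of a $\curvearrowright_s$-edge followed by successor edges, and conversely.

Now assume that all edges point forward. An *$s$-skip* leads from an $s$-call to the successor of its return, or from a position on no $\curvearrowright_s$-edge to its successor. We claim that $\curvearrowright_s$ has a crossing iff there is a closed walk of the following form:

> Start at an $s$-call $c$, move to $c+1$, make some $s$-skips, follow a $\curvearrowright_s$-edge, make at least one step backwards along $\lessdot$, and return to $c$ backwards along a $\curvearrowright_s$-edge.

Let $r$ be the return of $c$. If there is no crossing, the skips stay in $(c,r]$. The edge followed next then ends before $r$, and the walk cannot close.

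Conversely, choose a crossing $c<c'<r<r'$ with $r$ minimal, and skip from $c+1$. We maintain that the current position $i$ lies in $(c,r]$ and that all $s$-calls in $(c,i)$ return before $i$. Then $i\ne r$, because of $c'$. Nor is $i$ another $s$-return, since its call would precede $c$, contrary to the minimality of $r$. If $i$ is an $s$-call returning after $r$, the walk can be closed. Otherwise we skip, and the minimality of $r$ preserves the invariant. As $i$ increases and never reaches $r$, the claim follows.

The forbidden walks are described by a fixed finite automaton that reads one edge per step and may test ports. Consider its product with $G$. As in the treatment of loops in [10], annotate each bag with a transitive relation on pairs of a name and a state. We require that:

- the relation contains all product edges inside the bag;
- adjacent bags agree on their shared names;
- no name is related to itself from an initial state to a final state.

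These conditions are checked like (C1) and (C4). If there is no forbidden walk, reachability by non-empty paths in the product is such an annotation.

Conversely, any such annotation contains every pair $((x,p),(y,q))$ that is joined by a non-empty product path and has $x,y$ in the bag. We show this by induction on the length of the path. A single edge lies inside the bag. For a longer path $x=x_0,\dots,x_m=y$, consider the nodes containing $x$, the nodes containing $y$, and the nodes containing one of $x_1,\dots,x_{m-1}$. These three sets are connected and meet pairwise, so in a tree they have a common node. Its bag contains $x$, $y$, and some $x_i$ with $0<i<m$. Induction and transitivity put the pair into the relation there. Agreement carries it to every other bag containing $x$ and $y$.

Hence the annotation excludes all forbidden walks. ∎

A set of elements is represented by one more bit per node, which is read only at homes. In the next lemma, the free variable $x$ is represented by the node at which the automaton starts. This lets one automaton evaluate a modality at all positions.

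**Lemma 5.3.** *Let $\varphi(x,\bar X)$ be a fixed $\mathrm M\Sigma_j$ formula whose kernel has Hanf radius at most $\rho$. There is a 2APT with $\exp_j(\mathrm{poly}(K))$ states that, started at the home of an element $p$ of a code, accepts iff $G\models\varphi(p,\bar X)$.*

*Proof.* For $j=0$, use Proposition 2.2. The letters and edges of a sphere are visible in the home bag of its centre. The bits for $\bar X$ are tested by walking to the homes of its elements. To find $t$ elements with a given sphere, the automaton goes to the root and recursively divides the number $t$ among the current node and its two subtrees, using odd priorities. Boolean combinations are handled by alternation and dualization.

Let $\varphi=\exists\bar Y\,\neg\psi$ with $\psi\in\mathrm M\Sigma_{j-1}$, and let the automaton for $\psi$ have $m$ states. Add a *flag* bit to the labels. A 2APT with $m+O(1)$ states searches for a flagged node and starts the dual automaton for $\psi$ there. Convert it by Proposition 2.3 and project away $\bar Y$. The resulting nondeterministic automaton $\mathcal N$ has $2^{\mathrm{poly}(m)}$ states. On a code in which only the home of $p$ is flagged, it accepts iff $\varphi(p,\bar X)$ holds.

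We remove the flag by guessing a run of $\mathcal N$ outwards from the starting node $v$. At $v$, the new 2APT chooses a transition of $\mathcal N$ for the flagged label, from a state $q$ to child states $q_0,q_1$. It sends $q_0,q_1$ to the children, where $\mathcal N$ is simulated on unflagged labels.

It also has to *justify* $q$. At the root, this means that $q$ is initial. At any other node, it moves to the parent and chooses a transition for the unflagged label that assigns $q$ to the child it came from. It sends the other child state downwards and justifies the state of the parent in the same way.

Every branch of the computation moves upwards only finitely often, so we can give the downward states their priorities from $\mathcal N$. This 2APT accepts iff $\mathcal N$ has an accepting run on the tree with only $v$ flagged. Its number of states is linear in that of $\mathcal N$, and hence at most $\exp_j(\mathrm{poly}(K))$. ∎

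*Proof (of Theorem 5.1).* Label every node with an annotated bag, a state of $\mathcal A$, and one bit for each subformula of $F$. For satisfiability, let $\mathcal A$ accept all words. We build a 2APT that makes four checks.

1. It runs the automaton of Lemma 5.2.
2. At every home and for every subformula $M(F_1,\dots,F_m)$, it starts the automaton for $\varphi_M$ from Lemma 5.3 on the bits for $F_1,\dots,F_m$. If the bit of the subformula is 0, it starts the dual instead. By induction on subformulas, this succeeds iff all bits at homes are correct.
3. It checks that the states at the homes form an accepting run of $\mathcal A$. For each transition, it visits the predecessor and, at a return, the call. For acceptance, either the last position has a final state, or infinitely many homes have one. By König's lemma, the latter holds iff there is a branch on which every node has such a home below it.
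4. It checks that the bit for $F$ at the first position is 1 for satisfiability, and 0 for model checking.

Since every $\tau$-phase word has a code, this automaton is non-empty iff there is a model or a counterexample, respectively. It has $\mathrm{poly}(|\mathcal A|+|F|)\cdot\exp_n(\mathrm{poly}(k))$ states, and its alphabet has size $2^{\mathrm{poly}(k+|\mathcal A|+|F|)}$. By Proposition 2.3, it can be constructed and tested for emptiness within the stated time. ∎

## 6 Conclusion

The worst-case complexity of phase-bounded satisfiability and model checking is now known on every level of the monadic alternation hierarchy and for every number $\sigma\ge2$ of stacks. Each block of set quantifiers costs one exponential. A third stack costs one more, because it allows an execution to double its data in a constant number of phases. Further stacks cost nothing.

Some questions remain.

- Our hard logics are built for the reduction. Which natural modalities reach the worst case of their level?
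- Do the lower bounds persist if all modalities are required to be in $\mathrm M\Delta_n$?
- If $<$ is atomic, Hanf's theorem no longer applies. The corresponding classification is not addressed here.
- Can Corollary 3.3 be turned into a practical reachability algorithm for programs with two recursive threads?
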